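\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{propn}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cory}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem*{eg}{Example}
\newtheorem*{rmks}{Remarks}

\newcommand\la{\lambda}
\newcommand\La{\Lambda}
\newcommand\ep{\epsilon}
\newcommand\ls{\leqslant}
\newcommand\gs{\geqslant}
\newcommand\bbz{\mathbb{Z}}
\newcommand\bbr{\mathbb{R}}
\newcommand\hsl{\widehat{\mathfrak{sl}}}
\newcommand\ee[1]{\tilde{e}_{#1}}
\newcommand\ff[1]{\tilde{f}_{#1}}
\newcommand\reg[1]{\mathcal{R}_{#1}}
\newcommand\wt{\operatorname{wt}}

\begin{document}

\title{Boundary paths and Fayers's models for the basic
$U_q(\hsl_n)$-crystal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Fayers's theorem that every arm sequence yields a
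partition model for the crystal of the basic $U_q(\hsl_n)$-module. The proof
uses a height function on the boundary of a Young diagram, and the only
theorem it quotes is the classical one of Misra and Miwa.
\end{abstract}

\section{Introduction}

Let $n\gs3$, and write $B(\La_0)$ for the crystal of the basic module for the
quantum affine algebra $U_q(\hsl_n)$. Misra and Miwa \cite{mm} realised this
crystal on the set of $n$-restricted partitions, and Berg \cite{berg} later
realised it on a quite different set of partitions. Fayers
\cite[Theorem 2.2]{f1} placed both models in an uncountable family. Each
\emph{arm sequence} $A$ determines a set $\reg A$ of partitions, defined by
forbidding certain hooks, together with a rule for adding and removing nodes,
and his theorem says that the result is always isomorphic to $B(\La_0)$.

We know of three earlier proofs. The original one analyses the rank $2$
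subcrystals at length, in order to apply a recognition theorem of Danilov,
Karzanov and Koshevoy \cite{dkk}. Sam and Tingley \cite{st} obtain the theorem,
and its extension to higher levels, from torus actions on quiver varieties.
The most direct proof, and the closest to ours, is Fayers's second \cite{f2}.
He parametrises arm sequences by a slope, constructs an isomorphism each time
the slope passes a rational number, and composes these isomorphisms to reach a
classical model. His isomorphisms are generalised regularisation maps. They
rest on Millan Berdasco's theorem \cite{mb} that every ladder class of
partitions has a unique regular member, which is established by means of an
abacus algorithm. One must then prove that these maps respect the remaining
hook conditions and commute with the crystal operators. Two further facts,
that $\reg A$ is closed under the operators and has a unique source, are
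imported from \cite{f1}.

In this paper we keep the plan of varying the slope, but we have no need of
regularisation or ladder classes, and we use no result from \cite{f1} or
\cite{f2}. We assign a height to each vertex of the boundary path of a
partition, so that addable nodes become troughs and removable nodes become
peaks. For a partition in $\reg A$, a peak never lies slightly above a trough
of the same residue, and so the crystal operators can be computed by reading
peaks and troughs in order of height. Closure then comes from one counting
identity, and the source is unique because the highest corner of a non-empty
partition is a peak. Finally, on both sides of a rational slope the operators
act by the same rule on a monomial which records the heights of the corners.
Since the sources are unique, this alone forces the two crystals to be
isomorphic.

Several of the tools have appeared before. Heights of nodes are used in
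\cite{st}, and Loehr and Warrington \cite{lw} study hook statistics by
labelling the boundary path with a linear function. Lemma \ref{count} is a
version of a count made in \cite[\S3.3]{f2}, where it serves to compare
partitions in one ladder class. The monomials are those of Nakajima, in
essentially the form given by Kashiwara \cite{kash}. Tingley \cite[\S5]{ting}
attached them to partitions, and for the arm sequence
$A_t=\lceil nt/2\rceil-1$ he gave the arguments that we use for Lemma
\ref{gap} and Proposition \ref{monomial}; his map is extended to other slopes
in \cite[\S8]{st}. Those papers use the partition models to draw conclusions
about monomial crystals, whereas we use the monomials to prove Fayers's
theorem.

The theorem is stated in Section \ref{mainsec}. Section \ref{pmsec} records two
facts about sequences of signs, and Section \ref{pathsec} translates the
definitions into the language of boundary paths. Section \ref{proofsec}
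contains the proof.

\section{The main theorem}\label{mainsec}

Throughout, $n\gs3$ is fixed and $I=\bbz/n\bbz$. The simple roots and
fundamental weights of $\hsl_n$ are written $\alpha_i$ and $\La_i$, for
$i\in I$.

\subsection{Partitions}

We identify a partition $\la$ with its Young diagram, the set of \emph{nodes}
$(a,c)$ with $a\gs1$ and $1\ls c\ls\la_a$, drawn with row $1$ at the top. Its
size is $|\la|$ and its conjugate is $\la'$. A node is \emph{addable} or
\emph{removable} if adding it to or removing it from $\la$ produces another
partition. The \emph{residue} of $(a,c)$ is the class of $c-a$ in $I$, and an
\emph{$i$-node} is a node of residue $i$. We put
\[
\wt(\la)=\La_0-\sum_{(a,c)\in\la}\alpha_{c-a}.
\]
The \emph{hook} at $(a,c)\in\la$ has \emph{arm length} $\la_a-c$ and
\emph{length} $(\la_a-c)+(\la'_c-a)+1$.

\subsection{Partition models for $B(\La_0)$}\label{models}

Given a finite sequence of signs, cancel adjacent pairs $+-$ for as long as
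possible. The last surviving $-$, if there is one, is called \emph{good}, and
the first surviving $+$, if there is one, is called \emph{cogood}.

Suppose that the addable and removable $i$-nodes of $\la$ have been listed in
some order. Replacing each addable node by $+$ and each removable node by $-$
gives the \emph{$i$-signature} of $\la$. We obtain $\ee i\la$ by removing the
node whose sign is good, and $\ff i\la$ by adding the node whose sign is
cogood; when the required sign does not exist, the result is $0$.

\begin{thm}[Misra--Miwa {\cite[Theorem 4.7]{mm}}]\label{mmthm}
List addable and removable $i$-nodes from the bottom of the diagram to the
top. With the resulting operators and the function $\wt$, the set of
partitions satisfying $\la_a-\la_{a+1}<n$ for all $a$ is a crystal isomorphic
to $B(\La_0)$.
\end{thm}

An \emph{arm sequence} is a sequence of integers $A=(A_1,A_2,\dots)$ with
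\[
t-1\ls A_t\ls(n-1)t,\qquad A_{t+u}-A_t-A_u\in\{0,1\}\qquad(t,u\gs1).
\]
We set $A_0=0$. A hook is \emph{illegal} if, for some $t\gs1$, its length is
$nt$ and its arm length is $A_t$. The set of partitions without illegal hooks
is denoted $\reg A$.

Two distinct nodes of equal residue can be labelled $(a,c)$ and $(b,d)$ so
that $(c-a)-(d-b)=nt$ with $t\gs0$. Put $(a,c)\succ(b,d)$ when $c-d>A_t$, and
$(b,d)\succ(a,c)$ when $c-d\ls A_t$. We shall see in \S\ref{slopesec} that this
is a total order on the $i$-nodes. The operators on $\reg A$ are defined by
listing addable and removable $i$-nodes in decreasing order for $\succ$.

\begin{thm}[Fayers]\label{main}
For every arm sequence $A$, the operators $\ee i,\ff i$ map $\reg A$ to
$\reg A\sqcup\{0\}$. Together with $\wt$, they make $\reg A$ into an
$\hsl_n$-crystal isomorphic to $B(\La_0)$.
\end{thm}

For the second assertion it is enough to find a bijection onto the crystal of
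Theorem \ref{mmthm} which commutes with the operators and preserves weights,
since the crystal axioms are then inherited.

\section{$\pm$-sequences}\label{pmsec}

Cancelling pairs $+-$ is the usual matching of brackets, so the surviving
positions do not depend on the order of the cancellations. A sequence of signs
therefore has a unique expression
\begin{equation}\label{form}
w_0\,{-}\,w_1\,{-}\cdots{-}\,w_a\,{+}\,w_{a+1}\,{+}\cdots{+}\,w_{a+b}
\qquad(a,b\gs0)
\end{equation}
in which each word $w_j$ cancels completely. Reading signs as $\pm1$, each
$w_j$ has sum zero, its initial segments have non-negative sum, and its final
segments have non-positive sum. (Thus the good sign ends the shortest initial
segment of least sum, and the cogood sign begins the shortest final segment of
greatest sum. This is how they are defined in \cite{f1}.)

\begin{lemma}\label{pm}
Let $\pi$ be a sequence of signs.
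\begin{enumerate}
\item A segment of $\pi$ ending immediately before the cogood sign has sum at
most $0$. A segment beginning immediately after the good sign has sum at least
$0$.
\item Let $\rho$ be obtained from $\pi$ by changing one $+$ to a $-$. Then this
$+$ is cogood in $\pi$ if and only if the new $-$ is good in $\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
In \eqref{form}, the cogood sign is preceded only by words $w_j$ and minus
signs, and the good sign is followed only by words $w_j$ and plus signs. This
gives the first part. Reversing the good or the cogood sign in \eqref{form}
leaves an expression of the same form, which gives the second.
\end{proof}

\section{Slopes and boundary paths}\label{pathsec}

\subsection{Slopes}\label{slopesec}

Order the vector space $\bbr\oplus\bbr\ep$ lexicographically, so that $\ep$ is
a positive infinitesimal. For $x=u+v\ep$, call $\overline x=u$ the \emph{real
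part} of $x$, and let $\lfloor x\rfloor$ be the greatest integer not exceeding
$x$. A \emph{slope} is an element $y=z\pm\ep$, with $z\in\bbr$, such that
$0<y<n$. No non-zero integer multiple of a slope is an integer.

The next lemma is the part of the classification in \cite[\S7]{f1} that we
need.

\begin{lemma}\label{slope}
If $A$ is an arm sequence, there is a slope $y$ with $A_t=\lfloor ty\rfloor$
for all $t$.
\end{lemma}

\begin{proof}
For $t,u\gs1$ the definition gives $uA_t\ls A_{tu}\ls tA_u+t-1$, and so
$A_t/t<(A_u+1)/u$. Hence $z=\sup_t A_t/t$ satisfies $A_t\ls tz\ls A_t+1$ for
all $t\gs1$. If $tz<A_t+1$ for every $t$, take $y=z+\ep$. Otherwise
$z=(A_u+1)/u$ for some $u$, so that $A_t<tz$ for every $t\gs1$, and we take
$y=z-\ep$. In both cases $A_t<ty<A_t+1$ for $t\gs1$, and putting $t=1$ shows
that $0<y<n$.
\end{proof}

From now on $y$ is any slope and $A_t=\lfloor ty\rfloor$. We apply the
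definitions of \S\ref{models} to this sequence, whether or not it satisfies the
bounds $t-1\ls A_t\ls(n-1)t$, and write $\reg y$ for $\reg A$. Define
\[
h(a,c)=c-(c-a)y/n.
\]
If $(a,c)\neq(b,d)$ and $(c-a)-(d-b)=nt\gs0$, then $h(a,c)-h(b,d)=c-d-ty$. This
is positive if $c-d>A_t$ and negative otherwise. So $\succ$ simply orders the
$i$-nodes by their values of $h$.

\begin{lemma}\label{extreme}
$\reg{n-\ep}$ is the crystal of Theorem \ref{mmthm}.
\end{lemma}

\begin{proof}
Here $A_t=nt-1$, so a hook is illegal precisely when it lies in a single row
and has length divisible by $n$. Row $a$ contains such a hook if and only if
$\la_a-\la_{a+1}\gs n$. The addable and removable $i$-nodes of a partition lie
in different rows, and $h(a,c)$ has real part $a$, so they are listed from
bottom to top.
\end{proof}

\subsection{Boundary paths}

Regard the node $(a,c)$ as the unit square with opposite vertices $(a-1,c-1)$
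and $(a,c)$. The \emph{boundary path} of $\la$ comes north along the line
$c=0$, follows the rim of $\la$ by unit steps north and east, and leaves
eastwards along the line $a=0$. For each $m\in\bbz$ it has one vertex
$(a_m,c_m)$ with $c_m-a_m=m$. We call this \emph{vertex $m$}, and its
\emph{residue} is the class of $m$ in $I$. All congruences below are modulo
$n$. Put
\[
s_m=c_{m+1}-c_m,\qquad \sigma(m)=s_m-s_{m-1},\qquad
H(m)=h(a_m,c_m)=c_m-my/n.
\]
Thus $s_m$ is $1$ if the step leaving vertex $m$ goes east, and $0$ if it goes
north. We call $H(m)$ the \emph{height} of vertex $m$; distinct vertices have
distinct heights, since the coefficients of $\ep$ differ. We have
\begin{equation}\label{step}
H(m+1)-H(m)=s_m-y/n,
\end{equation}
so the height rises along east steps and falls along north steps.

Call $m$ a \emph{trough} if $\sigma(m)=1$, a \emph{peak} if $\sigma(m)=-1$, and
a \emph{corner} in either case. The addable nodes of $\la$ are the nodes
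$(a_m+1,c_m+1)$ with $m$ a trough, and on these $h$ takes the value $H(m)+1$.
The removable nodes are the nodes $(a_m,c_m)$ with $m$ a peak, and on these $h$
takes the value $H(m)$. Adding the node at a trough $m$ has the effect
\begin{equation}\label{flip}
(s_{m-1},s_m)\colon\ (0,1)\longmapsto(1,0),\qquad H(m)\longmapsto H(m)+1,
\end{equation}
and leaves all other steps and heights unchanged.

The nodes of $\la$ are in bijection with the pairs $k<l$ such that $s_k=1$ and
$s_l=0$: the node $(a,c)$ corresponds to the east step under column $c$ and the
north step at the end of row $a$. Explicitly, $(a_k,c_k)=(\la'_c,c-1)$ and
$(a_l,c_l)=(a,\la_a)$, so the hook has length $l-k$ and arm length $c_l-c_k-1$.
When $l-k=nt$, this arm length equals $\lfloor ty\rfloor$ if and only if
$0<c_l-c_k-ty<1$. Illegal hooks therefore correspond to \emph{illegal pairs},
by which we mean pairs $(k,l)$ with
\begin{equation}\label{illegal}
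k<l,\qquad k\equiv l,\qquad s_k=1,\qquad s_l=0,\qquad 0<H(l)-H(k)<1.
\end{equation}
If $s_k=1$ and $s_l=0$, then $H(k+1)-H(l+1)=1-(H(l)-H(k))$ by \eqref{step}. So
the last condition in \eqref{illegal} may be replaced by
\begin{equation}\label{illegal2}
0<H(k+1)-H(l+1)<1.
\end{equation}

\begin{lemma}\label{gap}
Suppose $\la\in\reg y$.
\begin{enumerate}
\item If $p$ is a trough and $q\equiv p$ is a peak, then we cannot have
$0<H(q)-H(p)<1$.
\item The order $\succ$ lists the addable and removable $i$-nodes of $\la$ in
decreasing order of the heights of their corners.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $0<H(q)-H(p)<1$. If $p<q$, then $(p,q)$ is illegal by \eqref{illegal};
if $q<p$, then $(q-1,p-1)$ is illegal by \eqref{illegal2}. This proves the
first part. For the second, only the comparison of a trough $p$ with a peak $q$
is in question. The node at $p$ comes first if and only if $H(p)+1>H(q)$, and
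by the first part this is equivalent to $H(p)>H(q)$.
\end{proof}

\section{Proof of the main theorem}\label{proofsec}

\subsection{The operators preserve $\reg y$}

Write $N(\la)$ for the number of illegal hooks of a partition $\la$.

\begin{lemma}\label{count}
Let $\mu$ be obtained from a partition $\la$ by adding the node at a trough $m$
of height $x$. Then
\[
N(\mu)-N(\la)=\sum_{\substack{q\equiv m\\ x<H(q)<x+1}}\sigma(q),
\]
where the sum may be computed in either $\la$ or $\mu$.
\end{lemma}

\begin{proof}
By \eqref{flip} and \eqref{illegal}, the only pairs whose status can change are
$\{m,q\}$ and $\{m-1,q-1\}$, for $q\equiv m$ with $q\neq m$. Fix such a $q$,
and note that $s_{q-1}$, $s_q$ and $H(q)$ are the same for $\la$ and $\mu$. In
each partition, the values of $s_{m-1}$ and $s_m$ prevent one of the two pairs
from being illegal. The table shows the other pair, and the step it requires.
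\[
\begin{array}{c|ll|ll}
 &\multicolumn{2}{c|}{\text{in }\la}&\multicolumn{2}{c}{\text{in }\mu}\\\hline
q>m&(m,q),&s_q=0&(m-1,q-1),&s_{q-1}=0\\
q<m&(q-1,m-1),&s_{q-1}=1&(q,m),&s_q=1
\end{array}
\]
Vertex $m$ has height $x$ in $\la$ and $x+1$ in $\mu$. So in all four entries
the condition on heights, taken from \eqref{illegal} or \eqref{illegal2}, is
$x<H(q)<x+1$. When this holds, either row of the table contributes
$s_q-s_{q-1}=\sigma(q)$ to $N(\mu)-N(\la)$.
\end{proof}

\begin{propn}\label{closed}
The operators $\ee i,\ff i$ map $\reg y$ to $\reg y\sqcup\{0\}$. For
$\la,\mu\in\reg y$, we have $\ff i\la=\mu$ if and only if $\ee i\mu=\la$.
\end{propn}

\begin{proof}
Suppose $\la\in\reg y$ and $\mu=\ff i\la\neq0$. By Lemma \ref{gap}(2), the
non-zero terms of the sum in Lemma \ref{count} form a segment of the
$i$-signature of $\la$ ending immediately before the cogood sign. So
$N(\mu)\ls N(\la)=0$ by Lemma \ref{pm}(1). If instead $\mu\in\reg y$ and
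$\la=\ee i\mu\neq0$, they form a segment of the $i$-signature of $\mu$
beginning immediately after the good sign, and so $N(\la)\ls N(\mu)=0$.

Adding an $i$-node turns that node from addable to removable, and does not
affect whether any other $i$-node is addable or removable. So the last
statement follows from Lemma \ref{pm}(2).
\end{proof}

\subsection{The only source of $\reg y$ is $\varnothing$}

\begin{propn}\label{source}
If $\la\in\reg y$ is non-empty, then $\ee i\la\neq0$ for some $i$. Hence every
element of $\reg y$ has the form $\ff{i_d}\cdots\ff{i_1}\varnothing$.
\end{propn}

\begin{proof}
The boundary path has finitely many corners, including at least one peak.
Troughs and peaks alternate, so each trough is joined to some peak by a
straight piece of the path, and by \eqref{step} that peak is higher than the
trough. So the highest corner is a peak. If its residue is $i$, then by Lemma
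\ref{gap}(2) the $i$-signature begins with a $-$, which cannot be cancelled.
Thus $\ee i\la\neq0$. The second statement follows by Proposition \ref{closed}
and induction on $|\la|$.
\end{proof}

\subsection{$\reg{z-\ep}$ and $\reg{z+\ep}$ are isomorphic}

Fix a real number $z$, and consider slopes with real part $z$. Define the
\emph{level} of vertex $m$ to be $\overline{H(m)}=c_m-mz/n$; this is the same
for $z-\ep$ as for $z+\ep$. Take commuting indeterminates $Y_{i,r}$, for
$i\in I$ and $r\in\bbr$, and attach to each partition the Laurent monomial
\[
M(\la)=\prod_{m\in\bbz}\bigl(Y_{m,\overline{H(m)}}\bigr)^{\sigma(m)},
\]
reading the first subscript modulo $n$. We also put $M(0)=0$.

By \eqref{flip}, adding the node at a trough $m$ of residue $i$ and level $r$
replaces this trough by a peak of level $r+1$, and increases each of
$\sigma(m-1)$ and $\sigma(m+1)$ by $1$. The levels of the vertices $m\pm1$ are
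given by \eqref{step}, so the monomial is multiplied by
\[
X_{i,r}=Y_{i,r}^{-1}\,Y_{i,r+1}^{-1}\,Y_{i-1,\,r+z/n}\,Y_{i+1,\,r+1-z/n}.
\]

\begin{propn}\label{monomial}
Let $y,y'$ be slopes, possibly equal, with real part $z$. Suppose that
$\la\in\reg y$ and $\nu\in\reg{y'}$ satisfy $M(\la)=M(\nu)$. Then for all
$i\in I$
\[
M(\ee i\la)=M(\ee i\nu)\qquad\text{and}\qquad M(\ff i\la)=M(\ff i\nu),
\]
where the operators on $\la$ are those of $\reg y$, and the operators on $\nu$
are those of $\reg{y'}$.
\end{propn}

\begin{proof}
By Lemma \ref{gap}(2), the $i$-signature of $\la$ is a concatenation of blocks,
one for each level, in decreasing order of level. Heights within a block differ
by infinitesimals, so by Lemma \ref{gap}(1) no $-$ precedes a $+$ in the same
block. The block at level $r$ therefore consists of some number $a$ of plus
signs followed by some number $b$ of minus signs, and $a-b$ is the exponent of
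$Y_{i,r}$ in $M(\la)$. Cancelling within the block leaves $|a-b|$ copies of the
sign of $a-b$.

After doing this in every block, we have a sequence of signs, labelled by
levels, which depends only on $M(\la)$. Completing the cancellation, we see
that $M(\la)$ determines whether there is a cogood sign, and if so its level
$r$; in that case $M(\ff i\la)=M(\la)X_{i,r}$. Likewise it determines whether
there is a good sign, and if so its level $r'$; in that case
$M(\ee i\la)=M(\la)X_{i,r'-1}^{-1}$. This recipe involves the slope only
through $z$, so it gives the same answers for $\nu$.
\end{proof}

\begin{cory}\label{cross}
For $0<z<n$, there is a bijection $\reg{z-\ep}\to\reg{z+\ep}$ which preserves
size and commutes with all the operators $\ee i,\ff i$.
\end{cory}

\begin{proof}
We first show that $M$ is injective on $\reg y$, for $y=z\pm\ep$. Suppose
$\la,\nu\in\reg y$ have the same monomial, and use induction on $|\la|$. If
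$\la=\varnothing$, then every $\ee i$ kills $\nu$ by Proposition
\ref{monomial}, so $\nu=\varnothing$ by Proposition \ref{source}. Otherwise,
choose $i$ with $\ee i\la\neq0$. Then $\ee i\la$ and $\ee i\nu$ are elements of
$\reg y$ with the same monomial, so they are equal, and applying $\ff i$ gives
$\la=\nu$.

By Proposition \ref{monomial}, $M(\ff{i_d}\cdots\ff{i_1}\varnothing)$ is the
same for both slopes. So by Proposition \ref{source}, $M$ has the same image on
$\reg{z-\ep}$ as on $\reg{z+\ep}$. Pairing partitions with equal monomials thus
gives a bijection, which commutes with the operators by Proposition
\ref{monomial}. It fixes $\varnothing$, and so it preserves size.
\end{proof}

\begin{eg}
Take $n=3$ and $z=2$. The partition $\ff2\ff1\ff0\varnothing$ is $(3)$ in
$\reg{2-\ep}$ and $(2,1)$ in $\reg{2+\ep}$. Reading the corners along the two
boundary paths gives
\[
M((3))=Y_{2,2/3}\,Y_{2,5/3}^{-1}\,Y_{0,1},\qquad
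M((2,1))=Y_{1,4/3}\,Y_{2,5/3}^{-1}\,Y_{0,1}\,Y_{1,4/3}^{-1}\,Y_{2,2/3}.
\]
These are equal. The two factors which cancel come from a block $+-$ in the
$1$-signature of $(2,1)$.
\end{eg}

\subsection{$\reg y$ is isomorphic to $B(\La_0)$}

We finish as in \cite{f2}, by observing that only finitely many changes of
slope affect the partitions of bounded size.

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{slope} we have $\reg A=\reg y$ for some slope $y$, and
Proposition \ref{closed} gives the first assertion.

For $K\gs1$, let $G_y^K$ be the directed graph on the elements of $\reg y$ of
size at most $K$, with an arrow labelled $i$ from $\la$ to $\mu$ whenever
$\ff i\la=\mu$. A partition of size at most $K$ has hooks of length at most
$K$, and its addable and removable nodes $(a,c)$ satisfy $|c-a|\ls K$. So
$G_y^K$ depends only on the integers $\lfloor ty\rfloor$ with $t\ls K$. Cut the
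interval from $0$ to $n$ at the multiples of $1/K!$. Each slope lies strictly
between two consecutive cuts, and between consecutive cuts these integers are
constant, so the graph does not change. At a cut $z$ with $0<z<n$, Corollary
\ref{cross} gives $G_{z-\ep}^K\cong G_{z+\ep}^K$. Composing finitely many of
these maps, we obtain an isomorphism of labelled graphs
\[
\theta_K\colon G_y^K\longrightarrow G_{n-\ep}^K
\]
which fixes $\varnothing$.

Necessarily $\theta_K$ sends each vertex $\ff{i_d}\cdots\ff{i_1}\varnothing$ of
$G_y^K$ to the vertex of $G_{n-\ep}^K$ given by the same expression. By
Proposition \ref{source}, the maps $\theta_K$ therefore agree on their common
domains, and so they combine to give a bijection $\reg y\to\reg{n-\ep}$. This
bijection commutes with every $\ff i$, and hence with every $\ee i$ by
Proposition \ref{closed}. It preserves weights, since a partition
$\ff{i_d}\cdots\ff{i_1}\varnothing$ has weight
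$\La_0-\alpha_{i_1}-\dots-\alpha_{i_d}$ whatever the slope. Lemma \ref{extreme}
and Theorem \ref{mmthm} now complete the proof.
\end{proof}

\begin{rmks}\leavevmode
\begin{enumerate}
\item The argument needs only $n\gs2$, and of the bounds on an arm sequence it
uses only $0\ls A_1\ls n-1$. So it also covers the case $n=2$ discussed in
\cite{f2}, and the larger class of sequences mentioned in \cite[\S7]{f1}.
\item For $y=n-\ep$ all levels are integers, and for $n\gs3$ the recipe in the
proof of Proposition \ref{monomial} is the rule defining the monomial crystal
of \cite[\S4]{kash}, with $c_{i-1,i}=1$ and $c_{i+1,i}=0$. Kashiwara proves
there that the component of $M(\varnothing)=Y_{0,0}$ is isomorphic to
$B(\La_0)$. The proof that $M$ is injective applies to this slope too, so one
may quote his theorem in place of Theorem \ref{mmthm}, and then no partition
model has to be known in advance.
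\end{enumerate}
\end{rmks}

\begin{thebibliography}{DKK}

\bibitem[B]{berg}
C.~Berg, `The ladder crystal', \emph{Electron.\ J.\ Combin.} \textbf{17}
(2010); arXiv:0901.3565.

\bibitem[DKK]{dkk}
V.~Danilov, A.~Karzanov \& G.~Koshevoy, `Combinatorics of regular
$A_2$-crystals', \emph{J.\ Algebra} \textbf{310} (2007), 218--234.

\bibitem[F1]{f1}
M.~Fayers, `Partition models for the crystal of the basic
$U_q(\hsl_n)$-module', \emph{J.\ Algebraic Combin.} \textbf{32} (2010),
339--370.

\bibitem[F2]{f2}
M.~Fayers, `Crystals, regularisation and the Mullineux map', arXiv:2105.06302.

\bibitem[K]{kash}
M.~Kashiwara, `Realizations of crystals', \emph{Contemp.\ Math.} \textbf{325}
(2003), 133--139.

\bibitem[LW]{lw}
N.~Loehr \& G.~Warrington, `A continuous family of partition statistics
equidistributed with length', \emph{J.\ Combin.\ Theory Ser.\ A} \textbf{116}
(2009), 379--403.

\bibitem[MB]{mb}
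D.~Millan Berdasco, `Generalised regularisation maps on partitions',
arXiv:2105.05550.

\bibitem[MM]{mm}
K.~Misra \& T.~Miwa, `Crystal base for the basic representation of
$U_q(\widehat{\mathfrak{sl}}(n))$', \emph{Comm.\ Math.\ Phys.} \textbf{134}
(1990), 79--88.

\bibitem[ST]{st}
S.~Sam \& P.~Tingley, `Combinatorial realizations of crystals via torus actions
on quiver varieties', \emph{J.\ Algebraic Combin.} \textbf{39} (2014);
arXiv:1205.5847.

\bibitem[T]{ting}
P.~Tingley, `Monomial crystals and partition crystals', \emph{SIGMA} \textbf{6}
(2010), 035.

\end{thebibliography}

\end{document}
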